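\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf Nonparametric estimation of structural functions\\[2pt] with a binary instrument}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the nonseparable triangular model with a continuous endogenous treatment and a binary instrument. Its structural function is known to be identified through an infinite iteration. We determine the minimax rate at which this function can be estimated in the supremum norm. Let $\beta>1$ be its smoothness in the treatment. When the two first-stage distribution functions meet transversally, the rate is $n^{-\beta/(2\beta+1)}\log n$. When they may have contact of order $r\ge2$, it is $n^{-\beta/(2\beta+2r-1)}$. The upper and lower bounds agree up to constants, and the regularity required of the nuisance functions does not increase with $\beta$. The estimator regards the identifying iteration as a monotone trajectory and fits the model along whole trajectories.
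\end{abstract}

\section{Introduction}

Continuous treatments that are shifted by a binary instrument are common in empirical work. Examples include the dose taken in a randomized trial with partial compliance, the amount of schooling obtained by people who do or do not live near a college (Card, 1995), and the quantity purchased under one of two tariffs. The treatment is chosen by the subject, so regressing the outcome on it does not reveal its effect. The object of interest is the structural function, which gives the outcome that a given subject would have at each level of the treatment.

Nonparametric methods for this problem mostly rely on a continuous instrument. One line of work solves an integral equation (Newey and Powell, 2003; Chernozhukov and Hansen, 2005), and minimax rates are available in the linear case (Hall and Horowitz, 2005; Chen and Christensen, 2018). A second line conditions on the rank of the subject in the first-stage equation (Newey, Powell and Vella, 1999; Chesher, 2003; Imbens and Newey, 2009). With a binary instrument, the linear integral equation reduces to two scalar equations, and subjects of a given rank are seen at only two treatment levels.

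Torgovitsky (2015) and D'Haultf{\oe}uille and F\'evrier (2015) discovered that a binary instrument can nevertheless identify the whole structural function, if both equations are monotone in a scalar disturbance. Subjects of equal rank in the two groups link one treatment level to another. Repeating this link gives a sequence that converges to a point where the two first-stage distribution functions meet, and continuity at that point completes the argument. Ishihara (2021) and Gunsilius (2023) extend the identification analysis, and Guerre, Perrigne and Vuong (2009) use a related iteration to identify risk aversion in auctions.

The corresponding estimation problem has remained open. The identifying formula composes infinitely many maps, each of which must be estimated, and the errors are not damped along the sequence. The estimator of Torgovitsky (2017) assumes a parametric structural function. We are not aware of any convergence rate, or any lower bound, for the nonparametric model.

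Our starting point comes from Paul, Peng and Burman (2014). They describe a monotone trajectory by an autonomous equation, whose gradient function gives the speed at each state. They fit whole trajectories in place of estimated derivatives, and they quantify the ill-posedness of the fit with an interpolation inequality. We apply this scheme to the identifying sequence. On the scale of ranks it is a monotone trajectory,
\begin{equation}\label{eq:dyn}
v_{j+1}-v_j=\gamma(v_j),
\end{equation}
where $\gamma$ is the gap between the two first-stage distribution functions. The travel time $\int dv/|\gamma(v)|$ of the equation $v'=\gamma(v)$ counts the steps and determines the degree of ill-posedness. We fit the sums of the moment conditions along trajectories, so that the noise of different steps averages out. Monotonicity then lets us remove the nonlinearity of the model by summation by parts.

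The main result is the exact minimax rate for a model with compact common support. Suppose that the structural function has smoothness $\beta$ in the treatment, and that $\gamma$ vanishes to order at most $r$. The minimax risk in the supremum norm is then of order
\begin{equation}\label{eq:rate}
\rho_n=\begin{cases} n^{-\beta/(2\beta+1)}\log n, & r=1,\\ n^{-\beta/(2\beta+2r-1)}, & r\ge2.\end{cases}
\end{equation}
In the generic case $r=1$, a binary instrument therefore gives the exponent of ordinary regression. The price of endogeneity is a power of $\log n$, and we show that it cannot be avoided. A tangency makes the problem polynomially ill-posed.

The closest work with nonparametric rates that we know of is Dunker et al.\ (2014). They study an additive model whose error is independent of a possibly binary instrument, and they obtain rates under source conditions on a nonlinear integral operator. In the triangular model the ill-posedness can be read off the observable first stage, and no source condition is needed. The iteration that we use is due to the two identification papers cited above. Estimating by minimum distance from independence follows Torgovitsky (2017).

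Section \ref{sec:model} introduces the model and the estimator. Section \ref{sec:theory} states the upper bound, and Section \ref{sec:proofs} proves it. Section \ref{sec:discussion} gives the matching lower bound. Three lemmas are proved in the Appendix.

\section{Model}\label{sec:model}

We observe $n$ independent copies of $(X,Y,Z)$, where $Z\in\{0,1\}$, $X\in[0,1]$ and
\begin{equation}\label{eq:model}
Y=g(X,U),\qquad X=Q_Z(V),\qquad (U,V)\ \mbox{is independent of}\ Z .
\end{equation}
The disturbances $U$ and $V$ may be dependent, and each is normalized to be uniform on $(0,1)$. The function $g(x,\cdot)$ is continuous and strictly increasing, so $g(x,u)$ is the $u$-quantile of the outcome when the treatment is set to $x$. The function $Q_z$ is the inverse of $F_z$, the distribution function of $X$ given $Z=z$. The aim is to estimate $g(x,u)$ for $x\in[0,1]$ and $u$ in a compact set $\cU\subset(0,1)$.

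Define
\[
e(x,y)=\P\{g(x,U)\le y\},\qquad \Psi(u|v)=\P(U\le u\mid V=v),
\]
\[
\sigma=F_0\circ Q_1,\qquad \gamma(v)=\sigma(v)-v .
\]
For a candidate curve $m$, let $W_m(v)=e(x,m(x))$ with $x=Q_0(v)$. If $m=g(\cdot,u)$, then $W_m\equiv u$. Put $G_z(v;m)=\P\{Y\le m(X)\mid V=v,Z=z\}$. Since $Q_1=Q_0\circ\sigma$, the model gives
\begin{equation}\label{eq:D}
D(v;m):=G_1(v;m)-G_0(v;m)=\Psi\big(W_m(\sigma(v))\,\big|\,v\big)-\Psi\big(W_m(v)\,\big|\,v\big).
\end{equation}
Thus $D(\cdot;m)$ vanishes when $W_m$ is constant along the trajectories $v,\sigma(v),\sigma(\sigma(v)),\ldots$, which satisfy (\ref{eq:dyn}).

The estimator is built from empirical versions of these trajectories. Fix $\beta>1$, an integer $r\ge1$, and constants $B>0$ and $L\ge2$. Let $p$ be the largest integer less than $\beta$, and set
\[
\|m\|_\beta=\sum_{l=0}^p\|m^{(l)}\|_\infty+\sup_{x\ne x'}\frac{|m^{(p)}(x)-m^{(p)}(x')|}{|x-x'|^{\beta-p}},\qquad \cH=\{m:\|m\|_\beta\le B\}.
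\]
We use two scales,
\begin{equation}\label{eq:scales}
a=n^{-1/(2\beta+2r-1)},\qquad h=a^r .
\end{equation}
Let $n_z$ be the size of the group $Z=z$, and let $\widehat F_z$ and $\widehat Q_z$ be the empirical distribution and quantile functions of $X$ in that group. Put $\widehat V_i=\widehat F_{Z_i}(X_i)$.

For $b\in[0,1]$ and $t\in\{a,h\}$, the trajectory $\cT(b,t)$ is defined by
\[
v_0=b,\qquad v_{j+1}=\widehat F_0(\widehat Q_1(v_j))\quad(j\ge0),\qquad v_{j-1}=\widehat F_1(\widehat Q_0(v_j))\quad(j\le0).
\]
In each direction we stop just before the first step of length less than $t$. We use the family
\begin{equation}\label{eq:family}
\cT(l/n,a),\ \ l=0,\ldots,n,\qquad\mbox{and}\qquad \cT(l/N_0,h),\ \ l=0,\ldots,N_0,
\end{equation}
where $N_0=\lceil4L^2\rceil$. The many trajectories of the first kind cover the region where the dynamics is fast. The few of the second kind continue into the region where it is slow. If a group is empty, or one of these trajectories is not monotone, we set $\widehat g=0$. A \emph{segment} is a set of consecutive steps of one trajectory in (\ref{eq:family}).

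Let $K$ be a Lipschitz function on $\mathbb R$, supported in $[0,1]$, with $\int K=1$ and $\int t^lK(t)dt=0$ for $1\le l\le p$. To the step from $v_j$ to $v_{j+1}$ we attach the kernel $K_j(v)=h^{-1}K(\pm(v-v_j)/h)$, with the sign of $v_{j+1}-v_j$. Its support lies inside the step, so the kernels of one trajectory do not overlap. We estimate $D(v_j;m)$ by
\[
\widehat D_j(m)=\sum_{i=1}^n\frac{2Z_i-1}{n_{Z_i}}\,K_j(\widehat V_i)\,\1\{Y_i\le m(X_i)\}.
\]
The loss function is
\begin{equation}\label{eq:loss}
\Lambda_u(m)=\max_{\mathrm{segments}\ J}\Big|\sum_{j\in J}\widehat D_j(m)\Big|+\Big|\frac1n\sum_{i=1}^n\1\{Y_i\le m(X_i)\}-u\Big| .
\end{equation}
Let $\cH_n\subset\cH$ be a finite $n^{-1}$-net of $\cH$ in the supremum norm. The estimator $\widehat g(\cdot,u)$ is the first minimizer of $\Lambda_u$ in a fixed ordering of $\cH_n$.

\section{Consistency}\label{sec:theory}

This section bounds the risk of $\widehat g$ uniformly over a class of models.

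\subsection{Assumptions}

Let $\mathcal P_r$ be the set of models (\ref{eq:model}) that satisfy four conditions.
\begin{itemize}
\item[{\bf A1}] For $z=0,1$, we have $\P(Z=z)\ge1/L$, and $F_z$ has an $L$-Lipschitz density on $[0,1]$ with values in $[1/L,L]$.
\item[{\bf A2}] The points of $\mathcal C=\{x\in[0,1]:F_0(x)=F_1(x)\}$ are at least $1/L$ apart, and $|F_1(x)-F_0(x)|\ge L^{-1}\,\mathrm{dist}(x,\mathcal C)^r$ on $[0,1]$.
\item[{\bf A3}] $g(\cdot,u)\in\cH$ for every $u\in\cU$.
\item[{\bf A4}] On $[0,1]\times[-B,B]$, the functions $e$ and $\partial_ye$ are $L$-Lipschitz, and $\partial_ye\ge1/L$. For $v\in[0,1]$ and $u$ in the interval $e([0,1]\times[-B,B])$, the functions $\Psi$ and $\psi=\partial_u\Psi$ are $L$-Lipschitz in $(u,v)$, and $\psi\ge1/L$.
\end{itemize}
By {\bf A1}, the two groups have a common support, so $\mathcal C$ contains $0$ and $1$. Condition {\bf A2} quantifies the relevance of the instrument, and the set $\mathcal C$ is unknown. The case $r=1$ means that the two densities differ wherever the distribution functions meet. Only {\bf A3} involves $\beta$. In particular, the conditional law of $Y$ given $(X,Z)$ need not have smoothness $\beta$.

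Constants $C$, $c$, $C_1,\ldots$, and those implicit in $O(\cdot)$, depend only on $\beta,r,B,L,\cU$ and $K$. The same holds for the threshold in the phrase ``$n$ large''. Let $\cS=F_0(\mathcal C)=F_1(\mathcal C)$ be the zero set of $\gamma$, and let $d(v)=\mathrm{dist}(v,\cS)$. By {\bf A1} and {\bf A2}, the points of $\cS$ are at least $L^{-2}$ apart, and
\begin{equation}\label{eq:gamma}
L^{-2}\le\sigma'\le L^2,\qquad L^{-1-r}d(v)^r\le|\gamma(v)|\le(1+L^2)\,d(v).
\end{equation}

\subsection{Rate of convergence}

The ill-posedness of the problem is measured by the travel time
\[
\tau(t)=\int_0^1\frac{dv}{\max\{|\gamma(v)|,t\}} .
\]
By (\ref{eq:gamma}), $\tau(t)\le C\log(1/t)$ for small $t$ if $r=1$, and $\tau(t)\le Ct^{1/r-1}$ if $r\ge2$. Define
\[
T=\begin{cases}\log n,& r=1,\\ a^{1-r},& r\ge2,\end{cases}\qquad\qquad \eps_n=\sqrt{\frac{\log n}{n}} .
\]
Then $\tau(a)\le\tau(h)\le CT$, and $\tau(a)\log n\le CT$ when $r\ge2$. Substituting $n=a^{-(2\beta+2r-1)}$ and using $\beta>1$ gives
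\begin{equation}\label{eq:orders}
\eps_n=o(h),\qquad Th\to0,\qquad \frac{T}{nh}+\frac{\tau(a)\log n}{nh}\le C\rho_n^2,\qquad a^\beta+Th^\beta+T\eps_n\le C\rho_n .
\end{equation}

The first lemma says that the estimated trajectories move at the speed prescribed by $\gamma$. It is proved in Appendix A.

\begin{lemma}\label{lem:traj}
Assume {\bf A1} and {\bf A2}, and let $n$ be large. There is an event $E_n$, determined by $(X_i,Z_i)_{i\le n}$, with $\P(E_n^c)\le C/n$, on which $n_z\ge n/(2L)$ and $\max_i|\widehat V_i-V_i|\le C\eps_n$. On $E_n$, every trajectory $\cT(b,t)$ has the following properties.
\begin{itemize}
\item[(i)] It is monotone, and $|v_{j+1}-\sigma(v_j)|\le C\eps_n$ at every step. If $b\notin\cS$, it stays in the component of $[0,1]\setminus\cS$ that contains $b$.
\item[(ii)] $c|\gamma(v)|\le|v_{j+1}-v_j|\le C|\gamma(v)|$ for all $v$ between $v_j$ and $v_{j+1}$.
\item[(iii)] $|\gamma|\le2t$ at its last point, and $|\gamma|\le2L^2t$ at its first point.
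\item[(iv)] It has at most $C\tau(t)$ steps.
\end{itemize}
\end{lemma}

The next result is a stability estimate for the nonlinear inverse problem. It holds on all of $\cH$, so no initial estimator is needed.

\begin{proposition}\label{prop:stab}
Assume {\bf A1}--{\bf A4}, let $n$ be large, and suppose that $E_n$ occurs. For $m\in\cH$, let $S(m)=\max_J|\sum_{j\in J}D(v_j;m)|$, where the maximum is over segments. Then, for all $m\in\cH$ and $u\in\cU$,
\begin{equation}\label{eq:stab}
\|m-g(\cdot,u)\|_\infty\le C\Big\{S(m)+\min_v|W_m(v)-u|+a^\beta+T\eps_n\Big\}.
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:upper}
Let $\beta>1$ and $r\ge1$, and let $\rho_n$ be given by (\ref{eq:rate}). For $n$ large,
\[
\sup_{\mathcal P_r}\ \E\sup_{u\in\cU}\ \sup_{x\in[0,1]}|\widehat g(x,u)-g(x,u)|\le C\rho_n .
\]
\end{theorem}

\begin{remark}\rm
In regression with an exogenous design, the minimax rate in the supremum norm is $(\log n/n)^{\beta/(2\beta+1)}$ (Stone, 1982). For $r=1$, $\rho_n$ exceeds it by the factor $(\log n)^{(\beta+1)/(2\beta+1)}$. For $r\ge2$, $\rho_n$ equals the pointwise rate for estimating the $(r-1)$-th derivative of a regression function of smoothness $\beta+r-1$. A simple tangency thus gives the same exponent as the problem of Paul, Peng and Burman (2014).
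\end{remark}

\section{Proofs}\label{sec:proofs}

Throughout this section we write $\Delta=m-g(\cdot,u)$, so that $\|\Delta\|_\beta\le2B$. We first show that a curve with small sums along trajectories has small $\Delta$. We then compare these sums with their empirical versions.

\subsection*{Proof of Proposition \ref{prop:stab}}

Write $W=W_m$. By {\bf A1} and {\bf A4}, $W$ has Lipschitz constant at most $C$. Also, for $x=Q_0(v)$,
\begin{equation}\label{eq:WDelta}
W(v)-u=A(x)\Delta(x),\qquad A(x)=\int_0^1\partial_ye\big(x,g(x,u)+t\Delta(x)\big)dt .
\end{equation}
The function $A$ takes values in $[1/L,L]$ and has Lipschitz constant at most $C$. Put
\[
\delta=S(m)+T\eps_n+a^\beta+a\|\Delta\|_\infty .
\]

\medskip\noindent{\it Step 1: $W$ is nearly constant along each trajectory.}
By (\ref{eq:D}),
\[
W(\sigma(v))-W(v)=q(v)D(v;m),\qquad \frac1{q(v)}=\int_0^1\psi\big((1-t)W(v)+tW(\sigma(v))\,\big|\,v\big)dt .
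\]
By {\bf A4}, $q$ and its Lipschitz constant are bounded by $C$. Let $v_k$ and $v_l$, with $k<l$, be points of a trajectory in (\ref{eq:family}). Parts (i) and (iv) of Lemma \ref{lem:traj} give
\[
W(v_l)-W(v_k)=\sum_{j=k}^{l-1}q(v_j)D(v_j;m)+O(T\eps_n).
\]
The trajectory is monotone, so $\sum_j|q(v_{j+1})-q(v_j)|\le C$. Summation by parts bounds the sum above by $CS(m)$. Hence
\begin{equation}\label{eq:along}
|W(v_l)-W(v_k)|\le C\delta .
\end{equation}

\medskip\noindent{\it Step 2: points where the dynamics is slow.}
Let $I$ be a component of $[0,1]\setminus\cS$. Its length is at least $L^{-2}$, so it contains a point $b_I=l/N_0$ at distance at least $|I|/4$ from $\cS$. By Lemma \ref{lem:traj}(iii) and (\ref{eq:gamma}), both ends of $\cT(b_I,h)$ are within $C_1h^{1/r}=C_1a$ of $\cS$, for some $C_1\ge1$. This trajectory is monotone and passes through $b_I$. It therefore runs from within $C_1a$ of one end of $I$ to within $C_1a$ of the other. We claim that
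\begin{equation}\label{eq:slow}
|W(v)-W(b_I)|\le C\delta\qquad\mbox{for all }v\in\bar I\mbox{ with }|\gamma(v)|\le2a .
\end{equation}

Suppose that $v$ is in the left half of $\bar I$; the other case is symmetric. If $C_1a\le t\le|I|/4$, then $v+t$ lies in a step of $\cT(b_I,h)$, and $|\gamma(v+t)|\le2a+(1+L^2)t\le Ct$. By Lemma \ref{lem:traj}(ii), the trajectory has a point in $[v+t,v+C_2t]$, for some $C_2\ge1$. Apply this with $t=(2C_2)^lC_1a$ for $l=0,\ldots,p$. We obtain $p+1$ points of the trajectory that lie within $Ca$ of $v$ and are at least $a$ apart.

Let $x_0,\ldots,x_p$ be their images under $Q_0$, and let $x=Q_0(v)$. The $x_l$ lie within $Ca$ of $x$ and are at least $a/L$ apart. Put $\zeta=(W(b_I)-u)/A(x)$. By (\ref{eq:WDelta}) and (\ref{eq:along}), together with $|A(x_l)-A(x)|\le Ca$ and $|W(b_I)-u|\le L\|\Delta\|_\infty$,
\[
|\Delta(x_l)-\zeta|\le C\delta,\qquad l=0,\ldots,p .
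\]
Let $P$ be the Taylor polynomial of $\Delta$ of degree $p$ at $x$. Then $|P(x_l)-\Delta(x_l)|\le Ca^\beta$, so $|P-\zeta|\le C\delta$ at all $p+1$ nodes. The Lagrange basis polynomials of these nodes are bounded by $C$ at $x$. Hence $|\Delta(x)-\zeta|=|P(x)-\zeta|\le C\delta$. Multiplying by $A(x)$ gives (\ref{eq:slow}).

\medskip\noindent{\it Step 3: all points.}
Apply (\ref{eq:slow}) at the common endpoint of two adjacent components $I$ and $I'$. This gives $|W(b_I)-W(b_{I'})|\le C\delta$. There are at most $L^2$ components, so the oscillation of $W$ on $\{|\gamma|\le2a\}$ is at most $C\delta$.

Every $v\in[0,1]$ is within $1/n$ of a point $l/n$. The last point of $\cT(l/n,a)$ belongs to $\{|\gamma|\le2a\}$ by Lemma \ref{lem:traj}(iii). By (\ref{eq:along}), the oscillation of $W$ on $[0,1]$ is therefore at most $C\delta$. From (\ref{eq:WDelta}),
\[
\|\Delta\|_\infty\le L\|W-u\|_\infty\le L\min_v|W(v)-u|+C\delta .
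\]
For $n$ large, the term $Ca\|\Delta\|_\infty$ in $C\delta$ can be moved to the left side. This proves (\ref{eq:stab}). \qed

\subsection*{Proof of Theorem \ref{thm:upper}}

Let $\E_*$ and $\P_*$ denote expectation and probability given $(X_i,Z_i)_{i\le n}$. The trajectories and kernels are fixed under this conditioning. We need two lemmas, which are proved in Appendices B and C.

\begin{lemma}\label{lem:bias}
On $E_n$, for every step of every trajectory, every $m\in\cH$ and every $u\in\cU$,
\[
|\E_*\widehat D_j(m)-D(v_j;m)|\le C\big(h^\beta+h\|\Delta\|_\infty+\eps_n\big).
\]
\end{lemma}

\begin{lemma}\label{lem:max}
Let $\xi_i(m)=\1\{Y_i\le m(X_i)\}-\P_*\{Y_i\le m(X_i)\}$. Let $i_1,\ldots,i_N$ be distinct indices and $\omega_1,\ldots,\omega_N\in[-1,1]$ be weights, all determined by $(X_i,Z_i)_{i\le n}$. Then
\[
M=\max_{m\in\cH_n}\max_{l\le N}\Big|\sum_{k\le l}\omega_k\xi_{i_k}(m)\Big|
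\]
satisfies $\P_*\{M>(C+x)\sqrt N\}\le e^{-2x^2}$ for all $x>0$.
\end{lemma}

Work on $E_n$. Let $R$ be the largest of the quantities
\[
\Big|\sum_{j\in J}\{\widehat D_j(m)-\E_*\widehat D_j(m)\}\Big|\qquad\mbox{and}\qquad\Big|\frac1n\sum_{i=1}^n\xi_i(m)\Big|,
\]
over all $m\in\cH_n$ and all segments $J$.

Consider a trajectory with $k\ge1$ steps. Its kernels do not overlap, so each observation contributes to at most one step. At most $Cknh$ observations contribute, each with a weight at most $C/(nh)$ in absolute value. Order them along the trajectory. The sum over a segment is then a difference of two partial sums. By Lemma \ref{lem:max}, the contribution of this trajectory to $R$ exceeds $C(1+x)\sqrt{k/(nh)}$ with conditional probability at most $e^{-2x^2}$.

The family (\ref{eq:family}) contains $n+1$ trajectories with $k\le C\tau(a)$, and $N_0+1$ trajectories with $k\le CT$. Take a union bound within each kind, and apply Lemma \ref{lem:max} once more with $N=n$. By (\ref{eq:orders}),
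\begin{equation}\label{eq:R}
\E_*R\le C\Big\{\sqrt{\frac{\tau(a)\log n}{nh}}+\sqrt{\frac{T}{nh}}+\frac1{\sqrt n}\Big\}\le C\rho_n .
\end{equation}

We turn to the second term of the loss. Let
\[
\pi(m)=\frac1n\sum_i\P_*\{Y_i\le m(X_i)\}=\frac1n\sum_i\Psi\big(W_m(F_0(X_i))\,\big|\,V_i\big).
\]
In group $z$, the ranks $\widehat V_i$ are $1/n_z,2/n_z,\ldots,1$. Since $\Psi(u|\cdot)$ is Lipschitz and integrates to $u$, we have $n^{-1}\sum_i\Psi(u|V_i)=u+O(\eps_n)$. If $W_m-u$ has no zero, then it has constant sign. Hence $\psi\ge1/L$ gives, in every case,
\begin{equation}\label{eq:norm}
\min_v|W_m(v)-u|\le L|\pi(m)-u|+C\eps_n .
\end{equation}

Fix $u\in\cU$, and choose $m_*\in\cH_n$ within $1/n$ of $g(\cdot,u)$. Then $D(v;m_*)=O(1/n)$ and $\pi(m_*)=u+O(\eps_n)$. Every segment has at most $CT$ steps, so Lemma \ref{lem:bias} shows that $\widehat m=\widehat g(\cdot,u)$ satisfies
\[
\Lambda_u(\widehat m)\le\Lambda_u(m_*)\le2R+CT(h^\beta+\eps_n).
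\]
Now let $\Delta=\widehat m-g(\cdot,u)$. Applying Lemma \ref{lem:bias} to $\widehat m$ and using (\ref{eq:norm}), we get
\[
S(\widehat m)+\min_v|W_{\widehat m}(v)-u|\le C\big\{R+T(h^\beta+\eps_n)+Th\|\Delta\|_\infty\big\}.
\]
Insert this in (\ref{eq:stab}). Since $Th\to0$, the term containing $\|\Delta\|_\infty$ can be absorbed, and (\ref{eq:orders}) gives $\|\Delta\|_\infty\le C(R+\rho_n)$. This bound holds simultaneously for all $u\in\cU$. Off $E_n$ the error is at most $2B$. The theorem now follows from (\ref{eq:R}) and $\P(E_n^c)\le C/n$. \qed

\section{Discussion}\label{sec:discussion}

We now show that no estimator improves on Theorem \ref{thm:upper}. The lower bounds concern treatment effects at a single quantile and at levels away from $\mathcal C$. The rate is therefore not an effect of the boundary or of the supremum over $u$.

\begin{theorem}\label{thm:lower}
Let $\beta>1$, $r\ge1$ and $u\in\cU$. Suppose that $B$ is large enough, depending on $\cU$, and that $L$ is large enough, depending on $B$ and $r$. For $n$ large, with infima over all estimators,
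\begin{align*}
\inf_{\widehat\theta}\sup_{\mathcal P_1}\ \E\sup_{x\in[1/3,1/2]}\big|\widehat\theta(x)-\{g(x,u)-g(\tfrac12,u)\}\big|&\ge c\rho_n\qquad(r=1),\\
\inf_{\widehat\theta}\sup_{\mathcal P_r}\ \E\big|\widehat\theta-\{g(\tfrac34,u)-g(\tfrac14,u)\}\big|&\ge c\rho_n\qquad(r\ge2).
\end{align*}
Consequently, the minimax risk over $\mathcal P_r$ for the loss in Theorem \ref{thm:upper} is of exact order $\rho_n$.
\end{theorem}

\begin{proof}
Let $\P(Z=1)=1/2$, $Q_0(v)=v$ and $Q_1=\sigma$, with $\sigma$ chosen below. For $\|\phi\|_\beta\le1$, let
\[
Y=\phi(X)-\phi(V)+\xi,
\]
where $\xi$ is standard normal and independent of $(V,Z)$. Write $\Phi$ for the normal distribution function. The variable $\xi-\phi(V)$ has distribution function $H(t)=\int_0^1\Phi(t+\phi(v))dv$. With $U=H(\xi-\phi(V))$, this is a model of the form (\ref{eq:model}), and
\[
g(x,u)=\phi(x)+H^{-1}(u),\quad e(x,y)=H(y-\phi(x)),\quad \Psi(u|v)=\Phi\big(H^{-1}(u)+\phi(v)\big).
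\]
Since $|H^{-1}-\Phi^{-1}|\le1$, condition {\bf A3} holds for $B\ge2+\max_{\cU}|\Phi^{-1}|$. On $[-B-1,B+1]$, the derivative $H'$ is bounded below and $H''$ is bounded, uniformly in $\phi$. So {\bf A4} holds for $L$ large. The law of $(X,Z)$ does not depend on $\phi$. The Kullback--Leibler divergence of the sample from its law under $\phi=0$ is therefore
\begin{equation}\label{eq:KL}
\mathrm{KL}(\phi)=\frac n4\int_0^1\{\phi(\sigma(v))-\phi(v)\}^2dv .
\end{equation}
Below, $\eta>0$ is a small constant.

\medskip\noindent{\it The case $r\ge2$.}
Take $\sigma(v)=v+v(1-v)(v-\frac12)^r$. Then $\frac12\le\sigma'\le\frac32$, and {\bf A1} and {\bf A2} hold with $\mathcal C=\{0,\frac12,1\}$. Let $\vartheta$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\phi(x)=\eta a^\beta\vartheta((x-\frac12)/a)$, so that $\|\phi\|_\beta\le C\eta$.

The difference $\phi(\sigma(v))-\phi(v)$ vanishes unless $|v-\frac12|\le2a$, and there it is $O(\eta a^{\beta-1+r})$. Thus
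\[
\mathrm{KL}(\phi)\le C\eta^2na^{2\beta+2r-1}=C\eta^2 .
\]
The effect $g(\frac34,u)-g(\frac14,u)$ equals $\eta a^\beta$ under $\phi$ and $0$ under $\phi=0$. Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2) gives the claim.

\medskip\noindent{\it The case $r=1$.}
Here $h=a=n^{-1/(2\beta+1)}$. Take $\sigma(v)=v/(2-v)$, for which {\bf A1} and {\bf A2} hold with $\mathcal C=\{0,1\}$. This is the time-one map of the logistic equation $v'=-(\log2)v(1-v)$. Its time coordinate $t(v)=\log_2\{(1-v)/v\}$ satisfies Abel's equation (see Kuczma, 1968),
\[
t(\sigma(v))=t(v)+1 .
\]
Moreover $|dv/dt|\asymp2^{-|t|}$, and $|t^{(l)}(v)|\le C_l2^{l|t(v)|}$ for $l\ge1$.

Let $\vartheta$ now be smooth and supported in $[-1,1]$, with $0\le\vartheta\le\vartheta(0)=1$. Put $N=\lfloor\frac12\log_2(1/h)\rfloor$, so that $2^jh\le\sqrt h$ for $j\le N$. Choose $s_1,\ldots,s_M\in[\frac14,\frac34]$ at least $3\sqrt h$ apart, with $M\asymp h^{-1/2}$. Define
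\begin{equation}\label{eq:hyp}
\phi_\nu(x)=\eta h^\beta\sum_{j=0}^N\ \sum_{|i|\le j}\vartheta\Big(\frac{t(x)-i-s_\nu}{2^jh}\Big),\qquad \nu=1,\ldots,M .
\end{equation}
The term with indices $(i,j)$ is supported in $\{i<t<i+1\}$.

To bound $\|\phi_\nu\|_\beta$, group the terms according to $k=j-|i|$. The terms in one group have disjoint supports. By the chain rule, the $l$-th derivative of their sum is at most $C_l\eta h^\beta(2^kh)^{-l}$ for each $l\ge0$. Since $2^kh\le1$, this sum has $\|\cdot\|_\beta$-norm at most $C\eta2^{-k\beta}$. Summing over $k\ge0$ gives $\|\phi_\nu\|_\beta\le C\eta$.

By Abel's equation, the inner sums telescope in $\phi_\nu\circ\sigma-\phi_\nu$:
\[
\phi_\nu(\sigma(v))-\phi_\nu(v)=\eta h^\beta\sum_{j=0}^N\Big\{\vartheta\Big(\frac{t(v)+j+1-s_\nu}{2^jh}\Big)-\vartheta\Big(\frac{t(v)-j-s_\nu}{2^jh}\Big)\Big\}.
\]
These $2N+2$ terms have disjoint supports. Each support has Lebesgue measure at most $C2^{-j}2^jh=Ch$. By (\ref{eq:KL}),
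\[
\mathrm{KL}(\phi_\nu)\le C\eta^2nh^{2\beta+1}(N+1)\le C\eta^2\log M .
\]

Let $x_\nu\in[\frac13,\frac12]$ solve $t(x_\nu)=s_\nu$. Then $\phi_\nu(x_\nu)=\eta h^\beta(N+1)$, while $\phi_{\nu'}(x_\nu)=0$ for $\nu'\ne\nu$, and every $\phi_\nu$ vanishes at $\frac12$. So the targets under $0,\phi_1,\ldots,\phi_M$ are pairwise at least $\eta h^\beta(N+1)\ge c\eta\rho_n$ apart in the supremum norm on $[\frac13,\frac12]$. For small $\eta$, all the divergences are at most $\frac1{10}\log M$. Theorem 2.5 of Tsybakov (2009) then shows that every estimator errs by at least half this separation, with probability bounded away from zero, under one of the hypotheses.

Finally, an estimator of $g$ yields estimators of both contrasts with at most twice its error. The last assertion follows from this and Theorem \ref{thm:upper}.
\end{proof}

The construction (\ref{eq:hyp}) explains the logarithm. A perturbation that is constant along trajectories can be absorbed into the dependence between $U$ and $V$, so only its changes from one step to the next are visible. A trajectory has about $\log n$ steps, and an undetectable change of size $h^\beta$ can be introduced at each of them.

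Several questions are not covered here. We have assumed a compact common support and an instrument of fixed strength, whereas identification holds more widely. The estimator uses $\beta$, $r$, $B$ and $L$, and we have not studied adaptation to them. It minimizes a nonconvex loss over a large finite set, and we make no claim about its computational cost or its behavior in small samples.

\section{Appendix}

\subsection*{Appendix A: Properties of the estimated trajectories}

We prove Lemma \ref{lem:traj}. Let $E_n$ be the event that $n_z\ge n/(2L)$ and $\|\widehat F_z-F_z\|_\infty\le C\eps_n$ for $z=0,1$. Hoeffding's inequality and the Dvoretzky--Kiefer--Wolfowitz inequality give $\P(E_n^c)\le C/n$ for a suitable $C$. On $E_n$ we have $|\widehat V_i-V_i|\le C\eps_n$ and, by {\bf A1}, $\|\widehat Q_z-Q_z\|_\infty\le C\eps_n$. Hence $\widehat F_0\circ\widehat Q_1$ and $\widehat F_1\circ\widehat Q_0$ are uniformly within $C\eps_n$ of $\sigma$ and $\sigma^{-1}$, respectively. As $\sigma$ is Lipschitz, $|v_{j+1}-\sigma(v_j)|\le C\eps_n$ for steps constructed in either direction. Recall that $\eps_n=o(h)$ and $t\ge h$.

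(i) The map $\sigma$ is increasing and fixes $\cS$, so it maps each component of $[0,1]\setminus\cS$ onto itself. By (\ref{eq:gamma}), $d(\sigma(v))\ge L^{-2}d(v)$. If a forward step is taken from $v$, then $|\gamma(v)|\ge t/2$, and so $d(\sigma(v))\ge ct$. If a backward step is taken from $v$, then $|\gamma(\sigma^{-1}(v))|\ge t/2$, and so $d(\sigma^{-1}(v))\ge ct$. In both cases, an error of size $C\eps_n$ cannot move the new point out of the component. On that component $\gamma$ has constant sign, and $v_{j+1}-v_j$ has the same sign.

(ii) We have $\frac12|v_{j+1}-v_j|\le|\gamma(v_j)|\le2|v_{j+1}-v_j|$. The first inequality in (ii) follows because $\gamma$ is Lipschitz. For the second, let $v$ lie between $v_j$ and $\sigma(v_j)$. By monotonicity, $v_j$ and $\sigma(v_j)$ both lie between $\sigma^{-1}(v)$ and $\sigma(v)$. Therefore
\[
|\gamma(v_j)|\le|\sigma(v)-\sigma^{-1}(v)|\le(1+L^2)|\gamma(v)| .
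\]
Any other point of the step is within $C\eps_n=o(|v_{j+1}-v_j|)$ of such a $v$.

(iii) At the last point $v$, the stopping rule gives $|\gamma(v)|\le t+C\eps_n\le2t$. At the first point it gives $|\sigma^{-1}(v)-v|\le2t$, and so $|\gamma(v)|\le2L^2t$.

(iv) By (ii), $\max\{|\gamma(v)|,t\}\le C|v_{j+1}-v_j|$ throughout a step. Each step therefore contributes at least $1/C$ to the integral $\tau(t)$, and the steps do not overlap. \qed

\subsection*{Appendix B: Proof of Lemma \ref{lem:bias}}

The functions $G_z(\cdot;m)$ are bounded and have Lipschitz constant at most $C$. Since $|\widehat V_i-V_i|\le C\eps_n$ and $n_z^{-1}\sum_{i:Z_i=z}|K_j(\widehat V_i)|\le C$,
\begin{align*}
\frac1{n_z}\sum_{i:Z_i=z}K_j(\widehat V_i)G_z(V_i;m)&=\frac1{n_z}\sum_{l=1}^{n_z}K_j(l/n_z)G_z(l/n_z;m)+O(\eps_n)\\
&=\int K_j(v)G_z(v;m)dv+O(\eps_n).
\end{align*}
The second equality holds because the integrand has total variation $O(1/h)$ and $1/(nh)\le\eps_n$. Thus $\E_*\widehat D_j(m)=\int K_j(v)D(v;m)dv+O(\eps_n)$.

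Let $x=Q_z(v)$ and $y_t=g(x,u)+t\Delta(x)$. Then
\[
G_z(v;m)-\Psi(u|v)=A_z(v)\Delta(Q_z(v)),\qquad A_z(v)=\int_0^1\psi\big(e(x,y_t)\,\big|\,v\big)\,\partial_ye(x,y_t)\,dt .
\]
The function $A_z$ and its Lipschitz constant are bounded by $C$. The term $\Psi(u|v)$ cancels in $D=G_1-G_0$. Replacing $A_z(v)$ by $A_z(v_j)$ under the integral costs $O(h\|\Delta\|_\infty)$. It remains to prove that
\begin{equation}\label{eq:smooth}
\int K_j(v)\Delta(Q_z(v))dv=\Delta(Q_z(v_j))+O(h^\beta+h\|\Delta\|_\infty).
\end{equation}

We use the Landau--Kolmogorov inequality, which plays the part of the Halperin--Pitt inequality in Paul, Peng and Burman (2014):
\begin{equation}\label{eq:LK}
\|\Delta^{(l)}\|_\infty\le C\big(h^{-l}\|\Delta\|_\infty+h^{\beta-l}\big),\qquad 1\le l\le p .
\end{equation}
To see this, note that on an interval of length $h$ a Taylor polynomial of $\Delta$ of degree $p$ is bounded by $\|\Delta\|_\infty+Ch^\beta$. All norms on polynomials of degree $p$ are equivalent, and rescaling gives (\ref{eq:LK}).

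Let $P$ be the Taylor polynomial of $\Delta$ of degree $p$ at $Q_z(v_j)$, and let $\ell$ be the tangent line of $Q_z$ at $v_j$. On the support of $K_j$ we have $\Delta(Q_z(v))=P(Q_z(v))+O(h^\beta)$ and, by {\bf A1}, $|Q_z(v)-\ell(v)|\le Ch^2$. By (\ref{eq:LK}), $|P'|\le C(h^{-1}\|\Delta\|_\infty+h^{\beta-1})$ within distance $O(h)$ of $Q_z(v_j)$. Hence
\[
\Delta(Q_z(v))=P(\ell(v))+O(h^\beta+h\|\Delta\|_\infty).
\]
The function $P\circ\ell$ is a polynomial of degree at most $p$. Its integral against $K_j$ is therefore $P(\ell(v_j))=\Delta(Q_z(v_j))$, which proves (\ref{eq:smooth}). \qed

\subsection*{Appendix C: Proof of Lemma \ref{lem:max}}

Under $\P_*$ the $Y_i$ are independent. By {\bf A4}, each has a density bounded by $L^2$ on $[-B,B]$. Changing one $Y_{i_k}$ changes $M$ by at most $1$. By the bounded differences inequality (Boucheron, Lugosi and Massart, 2013), it suffices to show that $\E_*M\le C\sqrt N$.

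We use Bernstein's inequality in its maximal form, which follows by applying Doob's inequality to the exponential submartingale. Consider $k$ sums, each with independent centered terms bounded by $2$ and total variance at most $s^2$. The expected maximum of the absolute values of all their partial sums is at most
\begin{equation}\label{eq:bern}
C\big\{s\sqrt{\log(2k)}+\log(2k)\big\}.
\end{equation}

For $l\ge0$, the set $\cH$ contains a $2^{-l}$-net in the supremum norm whose cardinality has logarithm at most $C2^{l/\beta}$ (Kolmogorov and Tikhomirov, 1961). Let $m_l$ be a point of this net nearest to $m$. Choose $l_*$ with $\sqrt N\le2^{l_*}<2\sqrt N$, and write
\[
\xi_i(m)=\xi_i(m_0)+\sum_{l=1}^{l_*}\{\xi_i(m_l)-\xi_i(m_{l-1})\}+\{\xi_i(m)-\xi_i(m_{l_*})\}.
\]
By (\ref{eq:bern}), the first term contributes at most $C\sqrt N$ to $\E_*M$. Since $\|m_l-m_{l-1}\|_\infty\le3\cdot2^{-l}$, the $l$-th increment has variance at most $C2^{-l}$. Its contribution is at most
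\[
C\big\{\sqrt N\,2^{-l(1-1/\beta)/2}+2^{l/\beta}\big\}.
\]
As $\beta>1$, these bounds add up to at most $C\sqrt N$.

The last term is bounded in absolute value by $I_i+\E_*I_i$, where
\[
I_i=\1\big\{|Y_i-m_{l_*}(X_i)|\le2^{-l_*},\ |Y_i|\le B\big\}
\]
depends on $m$ only through $m_{l_*}$. We have $\sum_k\E_*I_{i_k}\le C\sqrt N$. Apply (\ref{eq:bern}) over the net, with $s^2=C\sqrt N$ and logarithmic cardinality at most $CN^{1/(2\beta)}\le C\sqrt N$. The expected maximum of $\sum_k(I_{i_k}-\E_*I_{i_k})$ is then also at most $C\sqrt N$. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). {\it Concentration Inequalities}. Oxford University Press.
\item Card, D. (1995). Using geographic variation in college proximity to estimate the return to schooling. In {\it Aspects of Labour Market Behaviour}. University of Toronto Press.
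\item Chen, X. and Christensen, T. M. (2018). Optimal sup-norm rates and uniform inference on nonlinear functionals of nonparametric IV regression. {\it Quantitative Economics} {\bf 9}, 39--84.
\item Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. {\it Econometrica} {\bf 73}, 245--261.
\item Chesher, A. (2003). Identification in nonseparable models. {\it Econometrica} {\bf 71}, 1405--1441.
\item D'Haultf{\oe}uille, X. and F\'evrier, P. (2015). Identification of nonseparable triangular models with discrete instruments. {\it Econometrica} {\bf 83}, 1199--1210.
\item Dunker, F., Florens, J.-P., Hohage, T., Johannes, J. and Mammen, E. (2014). Iterative estimation of solutions to noisy nonlinear operator equations in nonparametric instrumental regression. {\it Journal of Econometrics} {\bf 178}, 444--455.
\item Guerre, E., Perrigne, I. and Vuong, Q. (2009). Nonparametric identification of risk aversion in first-price auctions under exclusion restrictions. {\it Econometrica} {\bf 77}, 1193--1227.
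\item Gunsilius, F. (2023). A condition for the identification of multivariate models with binary instruments. {\it Journal of Econometrics} {\bf 235}, 220--238.
\item Hall, P. and Horowitz, J. L. (2005). Nonparametric methods for inference in the presence of instrumental variables. {\it Annals of Statistics} {\bf 33}, 2904--2929.
\item Imbens, G. W. and Newey, W. K. (2009). Identification and estimation of triangular simultaneous equations models without additivity. {\it Econometrica} {\bf 77}, 1481--1512.
\item Ishihara, T. (2021). Partial identification of nonseparable models using binary instruments. {\it Econometric Theory} {\bf 37}, 817--848.
\item Kolmogorov, A. N. and Tikhomirov, V. M. (1961). $\eps$-entropy and $\eps$-capacity of sets in functional spaces. {\it American Mathematical Society Translations} (2) {\bf 17}, 277--364.
\item Kuczma, M. (1968). {\it Functional Equations in a Single Variable}. PWN, Warsaw.
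\item Newey, W. K. and Powell, J. L. (2003). Instrumental variable estimation of nonparametric models. {\it Econometrica} {\bf 71}, 1565--1578.
\item Newey, W. K., Powell, J. L. and Vella, F. (1999). Nonparametric estimation of triangular simultaneous equations models. {\it Econometrica} {\bf 67}, 565--603.
\item Paul, D., Peng, J. and Burman, P. (2014). Nonparametric estimation of dynamics of monotone trajectories. arXiv:1408.5339.
\item Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. {\it Annals of Statistics} {\bf 10}, 1040--1053.
\item Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. {\it Econometrica} {\bf 83}, 1185--1197.
\item Torgovitsky, A. (2017). Minimum distance from independence estimation of nonseparable instrumental variables models. {\it Journal of Econometrics} {\bf 199}, 35--48.
\item Tsybakov, A. B. (2009). {\it Introduction to Nonparametric Estimation}. Springer.
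\end{list}

\end{document}
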